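\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}

\title{Tight Mixing Bounds for the Six-Vertex Model\\ Throughout the Ordered Phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The six-vertex model is a distribution on Eulerian orientations of the square lattice, governed by three weights $a,b,c$. We prove that Glauber dynamics on the $n\times n$ grid with free boundary conditions has mixing time $e^{\Theta(n)}$ at every point of the two ordered phases. In the \emph{antiferroelectric phase} $a+b<c$, this establishes slow mixing up to the conjectured threshold, extending results of Liu and of Fahrbach and Randall. In the \emph{ferroelectric phase}, the previous bound was $e^{\Omega(\sqrt n)}$ for specially chosen boundary conditions. We also show that the antiferroelectric threshold is sharp. The mixing time is at most quasi-polynomial on the whole line $a+b=c$, and on the segment $a=b\le c\le 2a$ leading into the disordered phase.
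\end{abstract}

\section{Introduction}

The \emph{six-vertex model} originated as a description of ice and is a standard example of an exactly solvable system~\cite{Lie67}. Let $\Lambda_n$ be the grid on $\{1,\dots,n\}^2$, with $4n$ boundary edges attached so that all vertices have degree four. A configuration orients the edges so that two arrows enter each vertex. A vertex has type $a$ if its arrows all point north or east, or all point south or west. It has type $b$ if they all point north or west, or all point south or east, and it has type $c$ otherwise. We use the same letters for the positive weights of the three types. The weight $w(x)$ of a configuration is the product of its vertex weights, and the Boltzmann distribution is $\pi(x)=w(x)/Z$. A \emph{fixed} boundary condition prescribes the boundary arrows, and the \emph{free} boundary condition leaves them unconstrained.

\emph{Glauber dynamics} picks a uniformly random cell of the lattice. If the edges around the cell are all clockwise or all counterclockwise, it reverses them with the Metropolis probability. Under free boundary conditions the partial cells along the boundary may also be picked, which makes the chain irreducible. We let the chain hold with probability $1/2$ at each step, and we write $\tau$ for its mixing time at total variation distance $1/4$.

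The weights fall into three phases. The \emph{ferroelectric} phase is given by $a>b+c$ or $b>a+c$, and the \emph{antiferroelectric} phase by $a+b<c$. These are the ordered phases, and the remaining weights form the \emph{disordered} phase and its boundary. The dynamics has been conjectured to be slow in the ordered phases and fast in the disordered one; see~\cite{FR19}.

\subsection{Related Works}

For $a=b=c$, polynomial mixing is known with fixed boundary conditions~\cite{LRS01,RT00} and with free ones~\cite{GMP04}. Cai, Liu, and Lu~\cite{CLL19} and, recently, Chen and Liu~\cite{CL26} gave approximation schemes for ranges of nonuniform weights, but their algorithms do not use Glauber dynamics.

Liu~\cite{Liu18} adapted the fault lines of Randall~\cite{Ran06} to prove $\tau\ge e^{\Omega(n)}$ for free boundary conditions when $c>2.639\max(a,b)$. Fahrbach and Randall~\cite{FR19} obtained this bound when $ac+bc+3ab<c^2$. Both proofs are Peierls arguments, and on the diagonal $a=b$ neither reaches the interval $2a<c<2.6a$. For all ferroelectric weights, Fahrbach and Randall also constructed fixed boundary conditions with $\tau\ge e^{\Omega(\sqrt n)}$.

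The equilibrium theory has advanced further. Glazman and Peled~\cite{GP23} classified the periodic extremal Gibbs states of the height function when $a+b<c$. They used the Baxter--Kelland--Wu coupling~\cite{BKW76} and the discontinuity of the random-cluster transition~\cite{DGHMT21,DLM18}. Aoun, Dober, and Glazman~\cite{ADG24} proved finite-volume exponential decay for the Ashkin--Teller model that corresponds to $a=b<c/2$. Circuit estimates for $a=b\le c\le2a$ appear in~\cite{DKMO24,GL25}. For the critical random-cluster and Potts models, Gheissari and Lubetzky~\cite{GL18,GL20} proved exponential lower bounds and quasi-polynomial upper bounds on mixing times. Their chains are not subject to the ice rule.

\subsection{Main Results}

We determine the order of $\log\tau$ in both ordered phases. All implicit constants depend only on $(a,b,c)$.

\begin{theorem}[Ferroelectric Phase]\label{thm:fe}
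Suppose that $a>b+c$ or $b>a+c$. Then $\tau=e^{\Theta(n)}$ on $\Lambda_n$ with free boundary conditions. There are also fixed boundary conditions for which $\tau=e^{\Theta(n)}$.
\end{theorem}

\begin{theorem}[Antiferroelectric Phase]\label{thm:afe}
Suppose that $a+b<c$. Then $\tau=e^{\Theta(n)}$ on $\Lambda_n$ with free boundary conditions.
\end{theorem}

Our third result shows that Theorem~\ref{thm:afe} fails at every point of the line bounding its range.

\begin{theorem}[Sharp Threshold]\label{thm:qp}
Suppose that $a+b=c$, or that $a=b\le c\le 2a$. Then $\tau\le\exp(O(\log^{12}n))$ on $\Lambda_n$ with free boundary conditions.
\end{theorem}

In particular, for $a=b\le c$ the dynamics is exponentially slow if and only if $c>2a$. We do not prove the conjectured polynomial bound in the disordered phase.

\subsection{Techniques}

In the ferroelectric phase we compare the model with the stochastic six-vertex model~\cite{BCG16}, in which a configuration is a two-coloring of random strands. Balanced colorings have many bichromatic vertices, and a short encoding shows that their entropy cannot pay for these. Our fixed boundary condition is that of~\cite{FR19}, modified to have a constant number of paths at linear spacing.

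In the antiferroelectric phase we replace path counting by a monotone representation of Ashkin--Teller type~\cite{CM97,PV97,GP23,Lis22}, whose clusters contain all fault lines. We show that these clusters are small under every boundary condition. For $a=b$, that static statement follows from~\cite{ADG24}. We prove it for all $a,b$ from the main classification in~\cite{GP23}, using a boundary comparison in the spirit of~\cite{CIV08,ADG24}. For the upper bound we show that a loop of any length can be reversed by local moves with congestion $e^{O(n)}$.

At the threshold we use a recursion over rectangles, as in~\cite{LS12,GL20}, and decouple the ends of a rectangle by Sheffield's cluster swapping~\cite{She05}. This controls only configurations of small height. We reach arbitrary initial states by lowering the surface two units at a time, with each stage starting close to equilibrium.

\section{Preliminaries}

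Throughout, $n$ is large, and $C,\delta>0$ are constants that may change from line to line.

Index the cells by $F_n=\{0,\dots,n\}^2$ according to their lower left corners. Cells are \emph{adjacent} if they share a side, and they \emph{touch} if they share a corner. Paths and circuits of cells use adjacency unless stated otherwise. A \emph{height function} is an integer function with $h(i,j)\equiv i+j \pmod 2$ that changes by $1$ between adjacent cells. Orienting each edge with the higher cell on its left identifies configurations with height functions modulo even constants. A Glauber move changes one height by $2$. Height functions are closed under pointwise maximum and minimum, and any two with the same boundary condition are joined by $O(n^3)$ moves.

Two \emph{diagonals} pass through each vertex, each joining two opposite cells. A diagonal is \emph{level} if its cells have equal heights. At a type-$c$ vertex both diagonals are level. At a type-$a$ vertex only the SW--NE diagonal is level, and at a type-$b$ vertex only the NW--SE diagonal is.

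The \emph{border} of a set of cells consists of the vertices having cells both inside and outside the set. A \emph{Young diagram} is a subset of $F_n$ closed under steps toward a given corner. There are $C^n$ Young diagrams, and each has a border of size $O(n)$.

We use two standard bounds~\cite{LP17}. Let $\Phi(S)$ be the probability that the chain, started from $\pi(\cdot\mid S)$, leaves $S$ in one step. Then
\begin{equation}\label{eq:cond}
\tau\ge 1/(4\Phi(S))\qquad\text{whenever }0<\pi(S)\le1/2.
\end{equation}
Let $\nabla_uf(x)$ be the change in $f$ caused by the move at cell $u$, or $0$ if that move is unavailable, and put $\cE(f)=\sum_u\pi[(\nabla_uf)^2]$. The Dirichlet form of the chain is $\Theta(n^{-2})\cE$, and $\log(1/\min\pi)=O(n^2)$. Hence
\begin{equation}\label{eq:poinc}
\tau=O(An^4)\qquad\text{whenever }\Var_\pi f\le A\,\cE(f)\text{ for all }f.
\end{equation}
The following is a form of the canonical path method.

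\begin{lemma}\label{lem:paths}
Suppose that a random sequence of at most $T$ moves joins two independent samples of $\pi$, and that it visits each state $z$ with probability at most $M\pi(z)$. Then $\tau=O(T^2Mn^4)$.
\end{lemma}
\begin{proof}
Pad the sequence to $z_0,\dots,z_T$. Then $2\Var_\pi f\le T\sum_t\E(f(z_{t+1})-f(z_t))^2\le T^2M\cE(f)$.
\end{proof}

\section{Mixing Time in the Ferroelectric Phase}

Reflection in a vertical line exchanges $a$ and $b$, so we may assume $a=1$ and $\rho=b+c<1$. Call an edge \emph{occupied} if it points north or east. The west and south edges of a vertex are its \emph{inputs}, and the other two are its \emph{outputs}. Equal inputs force equal outputs and give weight $1$. Unequal inputs either continue straight, with weight $b$, or turn, with weight $c$. So for any given inputs, the weight summed over the outputs is at most $1$. Since the empty configuration has weight $1$, we have $Z\ge1$ under free boundary conditions.

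\subsection{Bounding the Conductance}

Let $k(x)$ count the occupied edges among the $2n$ edges on the left and bottom boundaries.

\begin{lemma}\label{lem:fecut}
With free boundary conditions, $\pi(k=n)\le e^{-\delta n}$.
\end{lemma}
\begin{proof}
Let $N(x)$ be the number of vertices not of type $a$. At each vertex independently, pair the inputs with the outputs straight across with probability $b/\rho$, and by turning otherwise. This random pairing $\theta$ splits the edges into $2n$ strands, which begin on the left and bottom boundaries. A coloring $\xi\in\{0,1\}^{2n}$ of the strands gives a configuration $x(\theta,\xi)$. If $\xi$ records the left and bottom boundary edges of $x$, then $w(x)=\rho^{N(x)}\Pr(x(\theta,\xi)=x)$. Therefore
\begin{equation}\label{eq:strands}
\pi(k=n)\le\E\sum_{|\xi|=n}\rho^{N(x(\theta,\xi))}.
\end{equation}

Fix $\theta$. For $2\le t\le n$, let $E_t$ be the set of outputs of the vertices with $i+j=t$. These $2(t-1)$ edges form a zigzag path and belong to distinct strands. If two consecutive edges of $E_t$ have different colors, their common vertex is not of type $a$. Each vertex lies on at most two zigzags, so all zigzags together have at most $2N$ color changes.

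If $|\xi|=n$ and $2(t-1)>n$, then $E_t$ has both colors. Thus $N\ge n/4-1$ in every term of~\eqref{eq:strands}. Next let $m=\lceil\sqrt n\rceil$. For some $t\in(n-m,n]$, the zigzag $E_t$ has at most $2N/m$ changes. At most $2m$ strands miss this zigzag. So the number of colorings with a given value of $N$ is at most
\[
m\cdot2(2n)^{2N/m}\cdot4^m\le 2m4^m\rho^{-N/2}.
\]
It follows that \eqref{eq:strands} is at most $2m4^m\sum_{N\ge n/4-1}\rho^{N/2}\le e^{-\delta n}$.
\end{proof}

\subsection{Constructing Canonical Paths}

\begin{lemma}\label{lem:feup}
With free boundary conditions, $\tau\le e^{O(n)}$.
\end{lemma}
\begin{proof}
Let $y_x(i,j)=(h(i,j)-i+j)/2$, shifted to vanish at the southeast corner. A step north or west increases $y_x$ by $1$ across an occupied edge and by $0$ otherwise. So the sets $\{y_x\ge l\}$, for $1\le l\le 2n$, are nested Young diagrams. Delete the cells of the smallest diagram one at a time, keeping it a Young diagram, and then proceed to the next. This leads from $x$ to the empty configuration in $O(n^3)$ moves. We join two samples through the empty configuration. By Lemma~\ref{lem:paths}, it suffices to show that the states $x$ whose sequence visits $z$ have total weight at most $C^nw(z)$.

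At a cost of $C^n$, fix the level $l$ being deleted when $z$ is visited, and fix $U=\{y_x\ge l\}$. Outside $U$ we have $y_x=y_z$. On $U$, the function $y_z$ is $l-1$ plus the indicator of a Young diagram. Let $I$ be the set of vertices with all four cells in $U$. All but $O(n)$ vertices of $I$ have weight $1$ in $z$, so
\[
w(x)\le C^nw(z)\prod_{v\in I}w_v(x),
\]
where $w_v$ is the weight of vertex $v$. Given $z$, the state $x$ is determined by the edges at $I$ and $O(n)$ further edges. Sum over the outputs of the vertices of $I$ in decreasing order of $i+j$. Each sum is at most $1$, and only $O(n)$ edges remain to be summed.
\end{proof}

\subsection{Constructing Fixed Boundary Conditions}

Let $\beta=\min(b,c)$. Fix an integer $q$ with $\rho^q<\beta^3$, and put $d=\lfloor n/(4q^2)\rfloor$. Occupy the boundary edges below $(ld,1)$ and to the right of $(n,n+1-ld)$, for $1\le l\le q$, and no others. The occupied edges of a configuration then form $q$ noncrossing north-east paths. The \emph{deviation} of path $l$ is the maximum of $|i-j-(ld-1)|$ over its vertices $(i,j)$. Let $S$ be the set of states in which all deviations are less than $d/3$.

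\begin{lemma}\label{lem:fefixed}
For this boundary condition, $\pi(S)\le1/2$ and $\Phi(S)\le e^{-\delta n}$.
\end{lemma}
\begin{proof}
In $S$ the paths are vertex-disjoint, so they are independent under $\pi(\cdot\mid S)$. Path $l$ has $n_l=2(n-ld)+1\ge n$ vertices. Its weight is $\rho^{n_l}$ times its probability under the walk that goes straight with probability $b/\rho$ and turns otherwise. Hence $S$ has total weight at most $\rho^{qn}$.

For comparison, send path $l$ north until it reaches the line $i-j=l-1$. Let it zigzag between that line and $i-j=l$ until it reaches its exit row, and then send it east. These paths are edge-disjoint. Each has at most $4qd$ vertices with $i\le qd$ or $j\ge n+1-qd$. Any other vertex visited exactly once satisfies $i-j\in\{0,q\}$. So at most $2n+4q^2d\le3n$ vertices are not of type $a$. This gives $Z\ge\beta^{3n}$ and $\pi(S)\to0$.

The chain can leave $S$ only if some path has deviation at least $d/4$. Write the increments of $i-j$ along the walk as $X_t=\pm1$, and let $r=(b-c)/\rho$. Then $X_1+\dots+X_t+rX_t/(1-r)$ is a martingale with bounded increments. By Azuma's inequality, the walk deviates by $d/4$ with probability at most $e^{-\delta n}$.

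It remains to account for the prescribed exit. Reflection in the line $i+j=n+1$ exchanges the entrance and exit of each path. Let $p_v$ be the probability that the walk meets this line at $v$. Joining a first half to a reflected first half, we see that the walk exits correctly with probability at least $(\beta/\rho)\sum_vp_v^2\ge\beta/(\rho n)$. Thus
\[
\Phi(S)\le \frac{q\,e^{-\delta n}}{\beta/(\rho n)-e^{-\delta n}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fe}]
With free boundary conditions, $k=n+(h(0,n)-h(n,0))/2$ changes by at most $1$ in a move, and reversing all arrows sends $k$ to $2n-k$. So $\{k<n\}$ has probability $(1-\pi(k=n))/2$, and by reversibility the stationary flow out of it is at most $\pi(k=n)$. Now apply \eqref{eq:cond} and Lemmas~\ref{lem:fecut} and~\ref{lem:feup}.

For the fixed boundary condition, Lemma~\ref{lem:fefixed} gives the lower bound. There are at most $4^{qn}$ states, each of weight between $\beta^{2qn}$ and $1$. So Lemma~\ref{lem:paths} applies with $M=1/\min\pi=e^{O(n)}$.
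\end{proof}

\section{Mixing Time in the Antiferroelectric Phase}

\subsection{The Cluster Representation}\label{sec:rep}

Assume $c\ge a+b$. Color the cell $(i,j)$ black if $i+j$ is even and white otherwise. The black diagonals form a rotated square lattice, and the white diagonals form its dual. Give a cell spin $+$ if $h\equiv0,1\pmod4$ and spin $-$ otherwise. A diagonal is level exactly when its spins agree. Height functions modulo $4$ correspond to spin assignments having an agreeing diagonal at every vertex.

At each vertex $v$ we open the black diagonal alone ($s_v=1$), the white diagonal alone ($s_v=-1$), or both ($s_v=0$). This choice has weight $p_v(s_v)$, equal to $a$ if only the SW--NE diagonal is open, $b$ if only the NW--SE diagonal is open, and $c-a-b$ if both are. The six-vertex weight of $v$ is the sum of $p_v(s_v)$ over the choices that open only level diagonals. To \emph{decorate} a height function, make these choices independently with probabilities proportional to $p_v$.

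Let $\omega^\bullet,\omega^\circ$ be the sets of open black and white diagonals. Let $\eta^\bullet$ consist of the black diagonals with $s_v=1$, and $\eta^\circ$ of the white diagonals with $s_v=-1$. Thus $\eta^\bullet$ is dual to $\omega^\circ$, and $\eta^\circ$ is dual to $\omega^\bullet$. For a finite vertex set $V$, define
\begin{equation}\label{eq:phi}
\phi_V^\zeta(s)\propto 2^{K(\omega^\bullet)+K(\omega^\circ)}\prod_{v\in V}p_v(s_v).
\end{equation}
Here $K$ counts clusters after the identifications specified by a boundary condition $\zeta$, which identifies only cells of equal color. Summing over spins shows that the decoration of $\pi$ with free boundary conditions has this law, with no identifications.

A \emph{domain} is a finite set of cells such that both it and its complement in the plane are connected. The \emph{flat} boundary condition pins the heights outside a domain to $\{0,1\}$. Its decoration also has law~\eqref{eq:phi}, with the pinned cells of each color identified. Given $s$, the clusters without pinned cells have independent uniform spins.

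Cluster counts are supermodular, so \eqref{eq:phi} satisfies the FKG lattice condition in $s$. The usual consequences follow as in \cite[Chapters 3 and 4]{Gri06}; see also~\cite{PV97}. Let $\phi_V^+$ identify all black boundary cells and no white ones, and let $\phi_V^-$ do the opposite. Conditioned on the states outside a subset $V$ whose interior cells are unpinned, any of our measures lies stochastically between $\phi_V^-$ and $\phi_V^+$. The monotone limits $\phi^\pm$ on the plane are positively associated, tail trivial, and invariant under color-preserving translations.

For the rest of this section let $c>a+b$. Then these limits have finite energy. By~\cite{BK89}, each of $\omega^\bullet,\omega^\circ,\eta^\bullet,\eta^\circ$ has at most one infinite cluster. Consequently, the conditional laws of $\phi^\pm$ in a box are given by~\eqref{eq:phi}, with the identifications induced from outside. We need two published results.

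\begin{theorem}[{\cite[Theorem 2]{GP23}}]\label{thm:gp}
Let $a+b<c$. As a domain increases to the plane, the height measure with boundary values in $\{m,m+1\}$ converges to a Gibbs state $\nu_m$. Every tail trivial Gibbs state invariant under color-preserving translations equals some $\nu_m$. Moreover, there is $\alpha>0$ with the following property. Under $\nu_0$, the probability that a given cell is joined to distance $r$ by cells with $h\notin\{0,1\}$, using steps of $\ell^1$-length at most $2$, is $O(e^{-\alpha r})$.
\end{theorem}

\begin{theorem}[{\cite{She05}, \cite[Theorem 1.5]{DRT19}}]\label{thm:noco}
No translation-invariant, positively associated bond percolation on $\mathbb Z^2$ has, almost surely, both a unique infinite cluster and a unique infinite dual cluster.
\end{theorem}

\subsection{Exponential Decay of Clusters}

Let $\phi$ be the law of the decoration of $\nu_0$. Passing to the limit from flat boundary conditions shows that $\phi$ lies between $\phi^-$ and $\phi^+$, and that the finite clusters of $\omega^\bullet$ and $\omega^\circ$ carry independent uniform spins.

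\begin{lemma}\label{lem:unique}
We have $\phi^+=\phi^-=\phi$, and almost surely all clusters of $\eta^\bullet$ and $\eta^\circ$ are finite.
\end{lemma}
\begin{proof}
Suppose that $\omega^\bullet$ had only finite clusters under $\phi$. Then the law of the black spins under $\nu_0$ would be invariant under a global flip. By Theorem~\ref{thm:gp}, connections of either sign, with steps of $\ell^1$-length $2$, would decay exponentially. This is impossible, since every square of the black lattice is crossed by one of the signs. So $\omega^\bullet$ percolates with positive probability under $\phi$, and hence almost surely under $\phi^+$.

Sample $s$ from $\phi^+$. Give the infinite clusters of $\omega^\bullet$ and $\omega^\circ$ spin $+$, and give the finite ones independent uniform spins. Let $h$ be the height function with these spins that vanishes on the infinite black cluster. Its law $\nu$ is invariant under color-preserving translations.

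Fix a box $V$, and condition on $s$ outside $V$ and on the spins of all cells having a corner outside $V$. The probability of the cluster spins cancels the power of $2$ in~\eqref{eq:phi}. The remaining variables therefore have law proportional to $\prod_{v\in V}p_v(s_v)$, restricted to the event that open diagonals agree. Thus $\nu$ is a Gibbs state and $s$ is a decoration of $h$.

Let $T$ be a tail event for $h$. Changing finitely many spins changes only finitely many heights, because of our normalization. By Kolmogorov's zero-one law, $\Pr(T\mid s)\in\{0,1\}$. A change to finitely many coordinates of $s$ can be coupled with a change to finitely many spins, so $\Pr(T\mid s)$ is a tail function of $s$. It is therefore constant, and $\nu$ is tail trivial.

By Theorem~\ref{thm:gp}, $\nu=\nu_m$ for some $m$. The maps $h\mapsto h+2$ and $h\mapsto-h$ act transitively on these states and do not affect decorations. Hence $\phi^+=\phi$. Exchanging colors gives $\phi^-=\phi$ and shows that $\omega^\circ$ percolates too. The last assertion follows from Theorem~\ref{thm:noco}.
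\end{proof}

In the next two lemmas we use coordinates in which the black lattice is $\mathbb Z^2$, and we identify each vertex with its black diagonal. Let $Q_r(z)=z+[-r,r]^2$ and $Q_r=Q_r(0)$, and write $\leftrightarrow$ for connection in $\eta^\bullet$. Both lemmas also hold with the colors exchanged.

\begin{lemma}\label{lem:decay}
For large $r$, we have $\phi(0\leftrightarrow\partial Q_r)\le e^{-\delta r}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:unique}, $\varepsilon_r=\phi^+_{Q_r}(0\leftrightarrow\partial Q_r)$ tends to $0$. Fix $x\in\partial Q_r$ and let $p=\phi(0\leftrightarrow x\text{ in }Q_r)$. We treat the case where $x$ has first coordinate $r$; the other sides are handled in the same way. Put $y=(0,10r)$, and let $N$ be large.

Let $A$ be the following event. For $0\le j<N$ and both signs, $jx\pm y\leftrightarrow(j+1)x\pm y$ inside $Q_r(jx\pm y)$. In addition, the straight segments from $-y$ to $y$ and from $Nx-y$ to $Nx+y$ lie in $\eta^\bullet$. Positive association and finite energy give $\phi(A)\ge p^{2N}e^{-Cr}$.

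Let $L$ be a lattice path with at most $2Nr$ sites that follows the segment from $3x$ to $(N-3)x$. Let $B$ be the event that no $z\in L$ is connected to $\partial Q_r(z)$. The event $A$ does not depend on the tube $T=\bigcup_{z\in L}Q_r(z)$. Since $B$ is an intersection of decreasing events,
\[
\phi(B\mid A)\ge\phi_T^+(B)\ge(1-\varepsilon_r)^{2Nr}.
\]

On $B$, the union of $L$ with the $\eta^\bullet$-clusters meeting it is surrounded by an $\omega^\circ$-circuit in $T$. On $A$, a closed walk in $\eta^\bullet$ winds around $T$, so the cluster of this circuit is finite. With probability $1/2$ that cluster has spin $-$. It is then a set of diameter at least $(N-6)r$ on which $h\notin\{0,1\}$. A union bound and Theorem~\ref{thm:gp} give
\[
\tfrac12p^{2N}e^{-Cr}(1-\varepsilon_r)^{2Nr}\le C(Nr)^2e^{-\alpha(N-6)r},
\]
after adjusting $\alpha$ for the change of coordinates. Taking $N$th roots and letting $N\to\infty$ yields $p\le e^{-\alpha r/2}(1-\varepsilon_r)^{-r}$. Summing over $x$ finishes the proof.
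\end{proof}

\begin{lemma}\label{lem:finite}
Let $A_r=\{Q_r\leftrightarrow\partial Q_{2r}\}$. Then $\phi^+_{Q_{4r}}(A_r)\to0$ as $r\to\infty$.
\end{lemma}
\begin{proof}
Couple $s\sim\phi^+_{Q_{4r}}$ and $s'\sim\phi^-_{Q_{4r}}$ so that $s\ge s'$, and extend them outside $Q_{4r}$ by $1$ and $-1$, respectively. By Lemma~\ref{lem:unique} and monotonicity, $\Pr(s_v\ne s'_v)\to0$ uniformly for $v$ in $Q_{3r}$.

Call a boundary cell of $Q_{2r}$ \emph{good} if $s=s'$ within distance $R+1$ of it and its cluster in $\eta^\bullet$ or $\eta^\circ$ has radius less than $R$. Let $J$ count the other boundary cells. Letting $r\to\infty$ and then $R\to\infty$, Lemma~\ref{lem:unique} shows that $\E J/r\to0$.

By Euler's formula, the power of $2$ in~\eqref{eq:phi} is proportional to $2^{K(\eta^\bullet)+K(\eta^\circ)+|\eta^\bullet|+|\eta^\circ|}$. So the conditional law in $Q_{2r}$ depends only on the partition of the boundary cells by outside $\eta$-connections. A good cell has the same block in the partitions given by $s$ and $s'$. The two resulting cluster counts therefore differ by at most $J$, and the two conditional laws are within a factor $4^J$. Since $A_r$ is increasing, for any $\varepsilon>0$ we get
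\[
\phi^+_{Q_{4r}}(A_r)\le\Pr(J>\varepsilon r)+4^{\varepsilon r}\phi^-_{Q_{4r}}(A_r)\le \Pr(J>\varepsilon r)+4^{\varepsilon r}\phi(A_r).
\]
Choose $\varepsilon$ small compared with the rate in Lemma~\ref{lem:decay}, and then choose $R$ large. The second term tends to $0$, and Markov's inequality makes the first arbitrarily small.
\end{proof}

\subsection{Bounding the Conductance}

Call the level diagonal at a vertex of type $a$ or $b$ a \emph{wall}. Paths of walls are the fault lines of~\cite{Liu18}. Let $W$ be a central square of side $m=\lfloor n/2\rfloor$ with corners at cell centers. Let $\mathcal B$ be the set of states having a connected set of walls in $W$ of $\ell^\infty$-diameter at least $m/3$.

\begin{lemma}\label{lem:afelow}
With free boundary conditions, $\pi(\mathcal B)\le e^{-\delta n}$ and $\tau\ge e^{\delta n}$.
\end{lemma}
\begin{proof}
In any decoration, a connected set of walls lies in $\eta^\bullet$ or in $\eta^\circ$. Consider the first case, the second being symmetric. Fix a large constant $r$ and tile the plane by translates of $Q_r$. A long $\eta^\bullet$-path in $W$ gives a self-avoiding chain of $\ell\ge\delta n/r$ touching tiles, for each of which the translate of $A_r$ occurs. There are at most $Cn^28^\ell$ such chains. An absolute fraction of the tiles in a chain have disjoint translates of $Q_{4r}$, all lying in $\Lambda_n$. Conditioned on the outside of one of these, its event has probability at most $\phi^+_{Q_{4r}}(A_r)$. For $r$ large, Lemma~\ref{lem:finite} and a union bound give $\pi(\mathcal B)\le e^{-\delta n}$.

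Color an edge red if its two cells have equal spins, and green otherwise. The diagonals cut $W$ into pieces, each containing part of exactly one edge, and we give each piece the color of its edge. The color changes only across walls.

Suppose that no connected set of walls joins opposite sides of $W$. Then $W$ has a horizontal and a vertical crossing curve that avoid the walls. Every horizontal crossing meets every vertical one, so they all have the same color $\chi(x)$. Let $S$ be the set of states for which $\chi$ is defined and red. The map $h\mapsto-h$ exchanges the colors, so $(1-\pi(\mathcal B))/2\le\pi(S)\le1/2$.

Let $x\in S\setminus\mathcal B$, and let $x'$ differ from $x$ by a move. The new walls lie next to one cell, so the components of the union of the two wall sets have diameter at most $2m/3+2<m$. Hence $\chi(x')$ is defined, and some crossing avoids both wall sets. Its color is unchanged away from the updated cell, so $x'\in S$. Thus $\Phi(S)\le\pi(\mathcal B)/\pi(S)$, and \eqref{eq:cond} applies.
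\end{proof}

\subsection{Reversing Loops by Local Moves}

For the upper bound we use the loop expansion of~\cite{BKW76}. Choose $\alpha,\beta\ge0$ such that
\[
a\sinh\alpha=b\sinh\beta,\qquad a\cosh\alpha+b\cosh\beta=c,
\]
which is possible because $c\ge a+b$. A \emph{splitting} selects a diagonal at each vertex and joins the two edges on either side of it. This divides the edges into noncrossing strands, each a loop or an arc between boundary edges. A \emph{loop state} is a splitting together with an arbitrary orientation of each strand.

A vertex split along the SW--NE diagonal gets weight $a$, times $e^{\alpha/2}$ for each left turn and $e^{-\alpha/2}$ for each right turn. For the other diagonal use $b$ and $\beta$. Summing over the splittings consistent with given arrows yields $a$, $b$, or $ae^{\pm\alpha}+be^{\mp\beta}=c$. So the resulting distribution $\hat\pi$ on loop states projects to $\pi$.

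The product of the turning factors along a strand depends only on its initial direction and net rotation. A simple loop or boundary arc has bounded net rotation. Thus the weight of a loop state is the product of its diagonal weights, times a factor in $[1/C,C]$ for each strand.

\begin{lemma}\label{lem:reverse}
One can assign to each loop state $X$ and strand $\ell$ a sequence of $O(n^2)$ Glauber moves that reverses $\ell$, in such a way that
\[
\sum_{(X,\ell)\text{ whose sequence visits }z}\hat\pi(X)\le C^n\pi(z)\qquad\text{for every }z.
\]
\end{lemma}
\begin{proof}
Let $h$ be the height function of $X$, and let $A$ be the set of cells on the right side of $\ell$. Reversing $\ell$ replaces $h$ by $h+2\cdot\one_A$. Order the cells lexicographically by
\[
(h(i,j)+i+j,\ \ h(i,j)-i-j,\ \ i).
\]
Of two adjacent cells, the lower one comes first. Hence $h+2\cdot\one_{A\cap B}$ is a height function for every initial segment $B$, and letting $B$ grow gives the required moves.

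The functions $h+i+j$ and $h-i-j$ are monotone in both coordinates, so their sublevel sets are Young diagrams. Each $B$ is a Boolean combination of four such diagrams and a half-plane. There are therefore $C^n$ possibilities for $B$, and its border $D$ has $O(n)$ vertices.

Extend the intermediate configuration to a loop state $X'$ by keeping the splitting of $X$ outside $D$ and choosing any consistent splitting on $D$. A strand that avoids $D$ and is not $\ell$ appears in both $X$ and $X'$, with the same orientation. There are $O(n)$ other strands, so $\hat\pi(X)\le C^n\hat\pi(X')$. We can recover $(X,\ell)$ from $X'$, the set $B$, the splitting of $X$ on $D$, one edge of $\ell$, and $O(n)$ orientations. Summing over the loop states $X'$ that project to $z$ proves the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:afe}]
The lower bound is Lemma~\ref{lem:afelow}. For the upper bound, take independent $X,Y\sim\hat\pi$, and let $V_j$ be the first $j$ vertices in lexicographic order. Define $X_j$ to use the splitting of $Y$ on $V_j$ and that of $X$ elsewhere. Orient the strands contained in $V_j$ as in $Y$, and those avoiding $V_j$ as in $X$. Orient each of the other $O(n)$ strands by a fixed rule depending only on the strand. Then $X_0=X$ and $X_{n^2}=Y$.

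Define $X_j'$ by exchanging the roles of $X$ and $Y$. We have $\hat\pi(X)\hat\pi(Y)\le C^n\hat\pi(X_j)\hat\pi(X'_j)$, and the pair $(X_j,X_j')$ determines $(X,Y)$ up to $C^n$ choices. So the law of $X_j$ is at most $C^n\hat\pi$.

The states $X_j$ and $X_{j+1}$ differ only in the strands through one vertex $v$. If a single strand passes through $v$ twice, the two cells that it cuts off lie on the same side of it. They have equal heights, so $v$ has type $c$. If two strands pass through $v$, we can make $v$ type $c$ by reversing at most one of them. At a type-$c$ vertex we can change the splitting without changing any arrow. At most two further reversals then produce $X_{j+1}$.

Each of these operations changes the weight by a bounded factor and has polynomially many inverses. So every intermediate loop state has law at most $C^n\hat\pi$. Carry out the reversals by Lemma~\ref{lem:reverse}, and apply Lemma~\ref{lem:paths} with $T=O(n^4)$ and $M=C^n$.
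\end{proof}

\section{Quasi-Polynomial Mixing at the Threshold}

In this section the weights are as in Theorem~\ref{thm:qp}. Since $c\ge\max(a,b)$, we can write
\[
w(h)=c^{n^2}\prod_{\text{diagonals }uu'}t_{uu'}^{|h(u)-h(u')|/2},\qquad t_{uu'}\in\{a/c,b/c\}\subset(0,1].
\]
It follows that $w(h\vee g)w(h\wedge g)\ge w(h)w(g)$.

Let $o=(0,0)$. Let $\mu_D^\xi$ be the measure proportional to $w$ on the height functions that agree with $\xi$ at $o$ and outside $D$. It is positively associated, and its restriction to $D$ increases stochastically with the pinned values touching $D$. We regard $\pi$ as $\mu_{F_n}^\xi$ with $\xi(o)=0$.

Let $\flat$ be the height function with values in $\{0,1\}$, and let $B_r(u)$ be the $\ell^\infty$-ball of cells around $u$. A \emph{$(u,r)$-circuit} is a circuit that surrounds $u$ and stays at $\ell^\infty$-distance between $r$ and $2r$ from it.

\subsection{Bounding the Heights}

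The next lemma is our only use of the hypothesis on the weights beyond $c\ge\max(a,b)$.

\begin{lemma}\label{lem:input}
There are constants $C,\delta,r_0$ such that every domain $D\subseteq\{1,\dots,n-1\}^2$ satisfies the following.
\begin{enumerate}
\item[(i)] $\mu_D^\flat[h(u)^2]\le C\log n$ for all $u$.
\item[(ii)] If $r\ge r_0$ and $B_{3r}(u)\subseteq D$, then with $\mu_D^\flat$-probability at least $\delta$ there is a $(u,r)$-circuit on which $h\ge5$.
\end{enumerate}
\end{lemma}
\begin{proof}
Monotonicity and the symmetry $h\mapsto-h$ bound the mean of $h(u)$ under bounded boundary values, so (i) is a variance bound. For $a=b\le c\le2a$, both statements are proved in \cite[Theorem 1.4 and Corollary 1.5]{DKMO24} for all boundary values bounded by a constant. To match the domains used there, condition on the cells touching the complement of $D$, where $|h|\le3$.

For $c=a+b$, statement (i) is \cite[Theorem 1]{GP23}. For (ii), use Section~\ref{sec:rep}. Now $p_v(0)=0$, so $\omega^\circ$ is dual to $\omega^\bullet$. By Euler's formula, $\phi_V^\pm$ are the wired and free random-cluster measures with $q=4$ and edge odds $2a/b$ and $2b/a$. This is a critical model on an isoradial rectangular lattice. By \cite[Theorem 1.1]{DLM18}, a rectangle of bounded aspect ratio has an open crossing, and likewise a dual crossing, with probability bounded below. This holds for all boundary conditions at distance comparable to its size.

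Hence, with probability bounded below, seven concentric subannuli contain circuits of $\omega^\bullet$ and $\omega^\circ$ alternately. Given $s$, each unpinned cluster is one higher or one lower than the cluster surrounding it, independently and uniformly. The height of the innermost circuit is thus $0$ or $1$ plus a sum of at least six independent signs. It is at least $6$ with probability at least $2^{-7}$. That circuit and its adjacent cells then contain the circuit required in (ii).
\end{proof}

\begin{lemma}\label{lem:tail}
For all $t>0$, we have $\pi(\max|h|>t)\le Cn^3\exp(-\delta t/\log^{3/2}n)$.
\end{lemma}
\begin{proof}
Multiply the spins by a uniform global sign. We first check that the black spins are positively associated, which is the free-boundary version of \cite[Theorem 4]{GP23}. Let $P$ be the set of black cells with spin $+$. Up to a global flip, the white spins are described by the black diagonals $e$ whose crossing white diagonal $e^*$ is not level. This set has even degree at each interior black cell, and each of its diagonals lies within $P$ or within $P^c$. So the probability of $P$ is proportional to a ferromagnetic Ising weight times $Y(P)Y(P^c)$, where
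\[
Y(P)=\E\prod_{e=uu'\subseteq P}(1+t_{e^*}\sigma_u\sigma_{u'}).
\]
Here the $\sigma_u$ are independent uniform signs at interior cells and equal $1$ at boundary cells. By Griffiths' inequalities, adding an edge multiplies this expectation by a factor that is at least $1$ and increases with the edge set. So $\log Y$ is supermodular, and the FKG lattice condition holds.

Suppose $B_{4r}(u)\subseteq F_n$ with $r\ge r_0$, and let $u'\in B_{r/2}(u)$. Let $A$ be the event that a circuit of black diagonals in $B_{3r}(u)$ has spin $-$ and surrounds $B_{r/2}(u)$. Condition on all black spins outside $B_{3r}(u)$ being $+$. After a shift, the black cells outside have height $0$ and the white ones have height $\pm1$. By Lemma~\ref{lem:input}(ii), with probability at least $\delta$ there is a $(u,r)$-circuit with $h\ge3$. The outer boundary of its cluster in $\{h\ge3\}$ has height $2$, so $A$ occurs. Since $A$ is decreasing, $\pi(A)\ge\delta$ without the conditioning.

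Now condition on the outermost circuit realizing $A$ and on its exterior. The component of $u$ in its interior is a domain whose boundary values are within $1$ of a constant. Lemma~\ref{lem:input}(i) and monotonicity show that $X=h(u)-h(u')$ satisfies
\[
\pi\bigl(|X|\le C\sqrt{\log n}\bigr)\ge\delta/2.
\]

The law of $X$ is symmetric, and it is log-concave on its parity class, as in~\cite{She05}. Indeed, consider the families of height functions with $(h(u'),h(u))$ equal to $(m,m+k+2)$ and to $(m+2,m+k)$. Their joins and meets both have $X=k$. The four functions theorem gives $\pi(X=k+2)\,\pi(X=k-2)\le\pi(X=k)^2$. Together with the last display, this yields $\pi(|X|>t)\le Ce^{-\delta t/\sqrt{\log n}}$.

Every cell is joined to the center of $F_n$ by $O(\log n)$ steps, each either of bounded length or of the form $(u,u')$ above. A union bound completes the proof.
\end{proof}

Put $\kappa=\lceil\log^3n\rceil$, and call $h$ \emph{$K$-bounded} if $\max|h|\le K$.

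\begin{lemma}\label{lem:bdd}
If $\xi$ is $K$-bounded, then for every $D$ a sample of $\mu_D^\xi$ is $(K+3\kappa)$-bounded with probability at least $1/2$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:tail} and averaging, there is a $\kappa$-bounded $\zeta$ such that a sample of $\mu_D^\zeta$ is $\kappa$-bounded with probability at least $3/4$. Compare $\xi$ with $\zeta\pm2m$, where $m=\lceil(K+\kappa)/2\rceil$, and use monotonicity.
\end{proof}

\subsection{Decoupling the Ends of a Rectangle}

Fix $K\ge\kappa$. Let $R\subseteq F_n$ be a rectangle of width $L\ge C_0K$ and height at most $L$, where $C_0$ is a large constant. Let $\xi$ be $K$-bounded, and let $\xi^+$ be the largest height function agreeing with $\xi$ at $o$ and outside $R$.

\begin{lemma}\label{lem:high}
Let $R'\subseteq R$ be a rectangle of full height and width at least $L/7$. With $\mu_{R'}^\xi$-probability at least $\exp(-CK^2\log n)$, there is a top-to-bottom path in $R'$ on which $h\ge\min(\xi^+,K)$.
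\end{lemma}
\begin{proof}
We build the path from $O(\log n)$ increasing events, each of probability at least $e^{-CK^2}$. Positive association then gives the bound. By Lemma~\ref{lem:bdd}, $h$ is $4K$-bounded with probability at least $1/2$.

\emph{Circuits.} Suppose $B_{4r}(u)\subseteq R'$ and $r\ge 30r_0K$. We claim that a $(u,r)$-circuit with $h\ge K$ exists with probability at least $e^{-CK^2}$. We may condition on values at least $-4K$ outside $B_{3r}(u)$. Divide the annulus into $3K$ concentric rings and treat them from the outside in.

Suppose that the current ring lies in a domain with boundary values at least $\flat+2j$. Apply Lemma~\ref{lem:input}(ii) to $O(K)$ overlapping annuli of radius about $r/(30K)$ placed along the ring. By positive association, with probability at least $\delta^{CK}$ the ring contains a circuit around $u$ with $h\ge2j+5$. Condition on the outermost such circuit and its exterior. The component of $u$ inside it is a domain with boundary values at least $\flat+2j+2$. Starting from $j=-2K-1$ and repeating this $3K$ times proves the claim.

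\emph{Ends.} Let $\lambda=C_1K$ for a large constant $C_1$, and let $u$ be the top or bottom cell of the central column of $R'$. Let $T(v)=m-\|v-u\|_1$, where $m\in\{K+2\lambda,K+2\lambda+1\}$ is chosen to make $T$ a height function. The map $h\mapsto h\vee(\xi^+\wedge T)$ ensures that $h\ge\min(\xi^+,K)$ on $B_\lambda(u)$. It changes a $4K$-bounded $h$ only at unpinned cells of $R$ within distance $O(K)$ of $u$. These lie in $R'$ if $C_0$ is large. The weight ratio and the number of preimages are both at most $e^{CK^2}$. So $h\ge\min(\xi^+,K)$ holds on $R'\cap B_\lambda(u)$ with probability at least $e^{-CK^2}$.

\emph{Gluing.} If the height of $R$ is at most $2\lambda$, the two end events suffice. Otherwise, let $d(u)$ be the distance from $u$ to the nearer of the top and bottom rows. Choose cells $u_1,u_2,\dots$ down the central column, with $r_i=\lfloor d(u_i)/100\rfloor$ and with $u_{i+1}$ at distance $\lfloor 3r_i/2\rfloor$ from $u_i$. Start and finish where $d$ is about $\lambda/2$. This takes $O(\log n)$ cells. Consecutive $(u_i,r_i)$-circuits have overlapping interiors and are not nested, so they meet. The first and last lie in the two end squares.
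\end{proof}

Split $R$ into left, middle, and right thirds $R_1,R_2,R_3$, and write $h_i$ for the restriction of $h$ to $R_i$. Let $\mu=\mu_R^\xi$, and use the same letter for its marginals.

\begin{lemma}\label{lem:ratio}
After increasing $C_0$, any $K$-bounded $g,h$ in the support of $\mu$ satisfy
\[
\mu(g_1)\mu(h_3)\le M\mu(g_1,h_3),\qquad M=\exp(CK^2\log n).
\]
\end{lemma}
\begin{proof}
We show that all $4K$-bounded $g,h$ in the support satisfy
\begin{equation}\label{eq:cross}
\mu(g_1,g_3)\,\mu(h_1,h_3)\le \tfrac M4\,\mu(g_1,h_3)\,\mu(h_1,g_3).
\end{equation}
The lemma follows by fixing the $K$-bounded $g_1$ and $h_3$ and summing over the $g_3$ and $h_1$ of their $4K$-bounded completions. By Lemma~\ref{lem:bdd}, these carry at least half of $\mu(g_1)$ and of $\mu(h_3)$.

Take independent $G\sim\mu_{R_2}^g$ and $H\sim\mu_{R_2}^h$. Let $A$ be the event that $R_2$ has a top-to-bottom path with $H\ge G$ and another with $H\le G$. With probability at least $1/4$, both $G$ and $H$ are $7K$-bounded. Condition on such a $G$, and on $7K$-bounded values of $H$ along the central column of $R_2$. The two halves of $H$ are then independent. Apply Lemma~\ref{lem:high}, with $7K$ in place of $K$, to $H$ in one half and to $-H$ in the other. Since $G\le\min(\xi^+,7K)$, and symmetrically from below, we get $\Pr(A)\ge4/M$.

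Now consider two independent samples $G,H$ of $\mu$, and condition on the unordered pair $\{G(u),H(u)\}$ at every cell. On $\{G\ne H\}$, the signs of $H-G$ form a ferromagnetic Ising model without external field. Indeed, adjacent cells must have equal signs, and each diagonal favors equal signs because $t_{uu'}\le1$. Sample the Edwards--Sokal clusters of this model. Exchanging $G$ and $H$ on all clusters that meet $R_1$ is a measure-preserving involution.

Each cluster lies in $R$, is connected through touching cells, and has constant sign. A cluster meeting both $R_1$ and $R_3$ would meet every top-to-bottom path in $R_2$, so there is none on $A$. Thus on $A$ the involution exchanges $G_1$ with $H_1$ and fixes $G_3$ and $H_3$. This proves~\eqref{eq:cross}.
\end{proof}

\subsection{Bounding the Mixing Time}

Let $\cE_o(f)=\sum_{u\ne o}\pi[(\nabla_uf)^2]$ and $\varepsilon_n=\exp(-\log^{13/4}n)$.

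\begin{lemma}\label{lem:weak}
If $|f|\le1$, then $\Var_\pi f\le\exp(C\log^{12}n)\,\cE_o(f)+\varepsilon_n$.
\end{lemma}
\begin{proof}
Let $A(R,K)$ be the least constant such that, for all $f$ and all $\mu=\mu_R^\xi$ with $\xi(o)=0$,
\[
\sum_{g,h\ K\text{-bounded}}\mu(g)\mu(h)(f(g)-f(h))^2\le A(R,K)\sum_{u\in R\setminus\{o\}}\mu[(\nabla_uf)^2].
\]
Suppose that the longer side of $R$ is at least $C_0K$. By symmetry we may take it to be horizontal. Put $K'=K+3\kappa$. Given $g$ and $h$, draw $z$ from $\mu$ conditioned on $z_1=g_1$, on $z_3=h_3$, and on being $K'$-bounded. By Lemmas~\ref{lem:bdd} and~\ref{lem:ratio}, the total mass given to a pair $(h,z)$ is at most
\[
\mu(h)\,\mu(z_1)\,\frac{2\mu(z)}{\mu(z_1,h_3)}\le 2M\,\mu(h_3)\,\mu(h\mid h_3)\,\mu(z\mid h_3).
\]
The same holds for $(g,z)$ with $R_1$ in place of $R_3$. Since $(f(g)-f(h))^2\le2(f(g)-f(z))^2+2(f(z)-f(h))^2$, we obtain
\[
A(R,K)\le8M\max\{A(R_1\cup R_2,K'),\,A(R_2\cup R_3,K')\}.
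\]

Start with $R=F_n$ and $K=\lceil\log^5n\rceil$. The recursion has depth $O(\log n)$, so throughout it $K=O(\log^5n)$ and $M\le\exp(C\log^{11}n)$. It stops at rectangles with $|R|=O(\log^{10}n)$. There the state space is connected and every state has probability at least $C^{-|R|}$, so $A(R,K)\le C^{|R|}$. Hence $A(F_n,\lceil\log^5n\rceil)\le\exp(C\log^{12}n)$. By Lemma~\ref{lem:tail}, the pairs omitted from the sum contribute at most $\varepsilon_n$ to the variance.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qp}]
Consider the continuous-time heat-bath dynamics that updates each cell $u\ne o$ at rate $1$, and let $P_t$ be its semigroup. Its Dirichlet form is comparable to $\cE_o$. If $|f|\le1$, then $\cE_o(P_tf)\le C/t$. By Lemma~\ref{lem:weak}, there is $T=\exp(O(\log^{12}n))$ such that
\begin{equation}\label{eq:var}
\Var_\pi(P_Tf)\le2\varepsilon_n\qquad\text{whenever }|f|\le1.
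\end{equation}
Couple all initial states using the same clocks and uniform variables. The update rule is monotone and commutes with even shifts, so the coupling preserves each inequality $h\le g+2k$ with $k\ge0$.

The largest state is $\bar h(u)=\|u\|_1$. Let $U(g)=\min(g+2,\bar h)$. Then $U(g)=g+2$ outside the Young diagram $\{g=\bar h\}$, and $U(g)=g$ on it. If $g$ is $\kappa$-bounded, this diagram has $C^\kappa$ possible shapes and a border of size $O(\kappa)$. So for $g\sim\pi$, the law of $U(g)$ restricted to $\kappa$-bounded $g$ is at most $C^\kappa\pi$.

Run $g_t$ from $g_0\sim\pi$ and $g'_t$ from $U(g_0)$, so that $g'_t\ge g_t$. Apply \eqref{eq:var} to $\sum_uh(u)$, whose absolute value is $O(n^3)$. With Lemma~\ref{lem:tail}, this gives
\[
\Pr(g'_T\ne g_T)\le\E\sum_u\bigl(g'_T(u)-g_T(u)\bigr)\le Cn^3\Bigl(\pi(\max|h|>\kappa)+C^\kappa\sqrt{\varepsilon_n}\Bigr)=o(1/n).
\]

Suppose that another trajectory satisfies $h_0\le g_0+2k$ with $k\ge1$. Since $h_0\le\bar h$, we have $h_0\le U(g_0)+2k-2$. So on the event $g'_T=g_T$ we get $h_T\le g_T+2k-2$. Every initial state satisfies $h_0\le g_0+4n$, and $g_t$ is stationary. Repeating the argument on $2n$ consecutive time intervals shows that, with probability $1-o(1)$, all trajectories lie below $g_t$ at time $2nT$. By symmetry they also lie above it.

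The heat-bath dynamics therefore has mixing time, and hence relaxation time, $O(nT)$. Thus $\Var_\pi f\le CnT\,\cE_o(f)\le CnT\,\cE(f)$ for all $f$, and \eqref{eq:poinc} completes the proof.
\end{proof}

\section{Conclusion}

With free boundary conditions, Glauber dynamics mixes in time $e^{\Theta(n)}$ throughout both ordered phases, and this behavior ends exactly at the antiferroelectric boundary.

Several questions remain. We have not shown polynomial mixing at any new point, and our quasi-polynomial bound covers only one segment of the interior of the disordered phase. The proof of Theorem~\ref{thm:qp} would extend to all weights with $\max(a,b)\le c\le a+b$ if the equilibrium estimates of Lemma~\ref{lem:input} were established there. When $c<\max(a,b)$ the height function is not monotone, and our argument does not apply. We also do not know whether some fixed boundary condition makes the mixing time larger than $e^{O(n)}$.

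\end{document}
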